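\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\kx}{k[{\bf x}]}
\newcommand{\D}{{\cal D}}
\newcommand{\id}{{\rm id}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\tp}{^{\rm top}}

\begin{document}

\title{A local-global principle for stable tameness over a ring of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berson-van den Essen-Wright showed that a locally tame polynomial automorphism is stably tame. In their theorem, one localizes a ring over which the polynomial ring is still a polynomial ring. We prove a local-global principle for rings of invariants without this property. It applies to every representation of a split simple group of rank at least two, and to every polynomial after three hyperbolic planes are added to it. As a consequence, we obtain a nonlinear form of Suslin's normality theorem and new families of stably tame automorphisms. We also show that the method breaks down in rank one, however many variables are added. Whether every automorphism in three variables is stably tame is not decided here.
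\end{abstract}

\section{Introduction}\label{sect:intro}

Let $k$ be a field of characteristic zero, and $\kx=k[x_1,\ldots,x_n]$ a polynomial ring over $k$. An automorphism of $\kx$ is {\it elementary} if it adds to one variable a polynomial in the others, and {\it tame} if it is a product of affine and elementary automorphisms. By Jung~\cite{Jung} and van der Kulk~\cite{Kulk}, there are no other automorphisms when $n=2$. For $n=3$, Nagata~\cite{Nagata} proposed a counterexample, and Shestakov-Umirbaev~\cite{SU} confirmed it. Kuroda~\cite{K1} sharpened their criterion, and recently extended it to characteristic at least seven~\cite{K2}.

An automorphism is {\it stably tame} if it becomes tame when it is extended by the identity to finitely many new variables. Smith~\cite{Smith} showed that Nagata's automorphism is stably tame. Berson-van den Essen-Wright~\cite{BEW} proved the same for every automorphism of $R[x_1,x_2]$ over a regular ring $R$, and hence for every automorphism in three variables which fixes a variable. A central step of their proof is that locally tame automorphisms over a coefficient ring $R$ are stably tame.

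Two natural problems lie beyond this theory. One is whether all automorphisms in three variables are stably tame. The first test is the additive group action of Freudenburg~\cite{Fr}, which fixes no variable. It is a product of three shears, but their denominator is a quadratic form and not a variable, so that \cite{BEW} does not apply. The other is the question of Connell~\cite{Connell}, repeated in~\cite{BEW}, whether the stable elementary group is normal in the stable automorphism group. As far as we know, no answer to either problem over a field has been published.

The present paper falls short of solving these problems. Its purpose is to show that denominators which are not variables can nevertheless be removed, provided that the shears which preserve them form a system of ``higher rank'' (Theorem~\ref{thm:main}). This gives the stable tameness of new exponential automorphisms, and a normality theorem of the kind Connell asked for (Corollary~\ref{cor:main}). We then show that the assumption on the rank cannot be dropped, and that Freudenburg's action is a counterexample in rank one (Theorem~\ref{thm:rank1}).

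The plan of the proof comes from the work of Quillen~\cite{Q}, Suslin~\cite{Suslin} and Taddei~\cite{Taddei} on linear groups. We combine it with the commutator trick of Smith~\cite{Smith}, which is also used in~\cite{BEW}. The argument in rank one rests on Cohn's observation~\cite{Cohn} about leading terms of elementary matrices of size two. The new difficulty is that the coefficients of our shears depend on the point which is being moved. In~\cite{BEW}, this is overcome by translating the point along a fiber, which is an affine space. No such translation is available in our setting.

The results are stated in Section~\ref{sect:main}. Section~\ref{sect:comm} contains the commutator relations, and Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof}. The case of rank one is analyzed in Section~\ref{sect:rank1}. We close with some remarks.

\section{Main result}\label{sect:main}

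Let $\D$ be one of the following finite sets of derivations of $\kx$.

\medskip

(A) A split simple algebraic group $G$ of rank at least two acts linearly on $k^n$, and $\D$ consists of the derivations $D_\alpha$ generating its root subgroups.

\smallskip

(B) The variables are $z_1,\ldots,z_l$ and $w_i$ for $i=\pm1,\ldots,\pm r$, where $r\geq3$. For an arbitrary $\psi\in k[z_1,\ldots,z_l]$, we put $f=\psi+\sum_{i=1}^rw_iw_{-i}$, and $\D$ consists of
$$
D_{i,j}=w_i\frac{\partial}{\partial w_{-j}}-w_j\frac{\partial}{\partial w_{-i}}\quad(i\neq\pm j),\qquad
D_i^\nu=w_i\frac{\partial}{\partial z_\nu}-\frac{\partial\psi}{\partial z_\nu}\frac{\partial}{\partial w_{-i}}.
$$

\medskip

Derivations like those in (B) were used by Kaliman-Zaidenberg~\cite{KZ}. In both cases, each element of $\D$ is triangular after a linear change of variables. We denote by $R$ the intersection of their kernels. Thus $R=\kx^G$ in case (A), and $R$ contains $f$ in case (B). In general, $\kx$ is not a polynomial ring over $R$, even after localization.

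Put $P=\kx[t_1,t_2,\ldots]$, and extend each $D\in\D$ to $P$ by $D(t_i)=0$. We set
$$
\D^*=\D\cup\{\partial/\partial t_i\mid i\geq1\}.
$$
For a locally nilpotent derivation $D$ and an element $a$ of its kernel, we write $X_D(a)=\exp(aD)$. We abbreviate $X_{\partial/\partial t_i}(b)$ to $Y_i(b)$, so that $Y_i(b)$ adds $b$ to $t_i$. In what follows, automorphisms are regarded as transformations of points. Thus $\phi\theta$ means that $\theta$ is applied first, and $b\circ\phi$ is the transform of a function $b$ by $\phi$.

Let $S$ be a multiplicative subset of $R\setminus\{0\}$. We define $E_S$ to be the group generated by the automorphisms $X_D(a)$ of $S^{-1}P$, where $D\in\D^*$, $a\in S^{-1}P$ and $D(a)=0$. We write $E$ for $E_{\{1\}}$, and $E_{\mathfrak m}$ for $E_{R\setminus\mathfrak m}$ if $\mathfrak m$ is a maximal ideal of $R$. If the coefficients $a$ may also involve further variables $s,u,\ldots$, then we write $E_S[s,u,\ldots]$. These variables are never moved, and are called {\it parameters}.

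We shall see in Section~\ref{sect:comm} that every element of $E$ is a tame automorphism in finitely many of the variables of $P$. In particular, {\it an automorphism of $\kx$ which belongs to $E$ is stably tame}.

\begin{theorem}\label{thm:main}
Let $\D$ be as in {\rm (A)} or {\rm (B)}.

{\rm (i)} If $\phi(s)\in E_S[s]$ satisfies $\phi(0)=\id$, then $\phi(hs)$ belongs to $E[s]$ for some $h\in S$.

{\rm (ii)} Let $\phi(s)$ be an automorphism of $P[s]$ over $R[s]$ with $\phi(0)=\id$. If $\phi(s)$ belongs to $E_{\mathfrak m}[s]$ for every maximal ideal $\mathfrak m$ of $R$, then $\phi(s)$ belongs to $E[s]$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\D$ be as in {\rm (A)} or {\rm (B)}.

{\rm (i)} Let $\Delta$ be a locally nilpotent derivation of $\kx$ such that $\exp(s\Delta)$ belongs to $E_S[s]$. Then there exists $h\in S$ such that $\exp(ha\Delta)$ is stably tame for every $a\in\ker\Delta$.

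{\rm (ii)} If an automorphism $\theta$ of $P$ belongs to $E_{\mathfrak m}$ for every maximal ideal $\mathfrak m$ of $R$, then $\theta E\theta^{-1}=E$.
\end{corollary}

Derivations as in (i) are easy to produce. Take any product of automorphisms $X_D(a)$ with $D\in\D$ and $a\in S^{-1}\kx$, conjugate an element of $\D$ by it, and clear the denominators. There is no restriction on the length of the product or on the degrees of its coefficients.

The same construction in rank one gives Freudenburg's action. Let $\SL_2$ act on $k^3$ by $g\cdot Q=gQg^T$, and put
$$
Q=\begin{pmatrix}z&y\\y&x\end{pmatrix},\quad F=\det Q=xz-y^2,\quad
e(p)=\begin{pmatrix}1&p\\0&1\end{pmatrix},\quad e'(p)=\begin{pmatrix}1&0\\p&1\end{pmatrix}.
$$
Let $D_+$ and $D_-$ be the derivations generating the actions of $e$ and $e'$. They kill $x$ and $z$ respectively, and both kill $F$. As will be checked in Section~\ref{sect:rank1},
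\begin{equation}\label{eq:gamma}
\gamma(s)=X_{D_+}(-x^2/F)\,X_{D_-}(F^2s)\,X_{D_+}(x^2/F)
\end{equation}
has no denominator. Hence $\gamma(s)=\exp(s\Delta_0)$ for a locally nilpotent derivation $\Delta_0$ of $k[x,y,z]$. It kills $F$ and $F^2z+2Fx^2y+x^5$, and is the derivation of~\cite{Fr} up to a constant factor.

\begin{theorem}\label{thm:rank1}
Let $a$ be a nonzero element of $\ker\Delta_0$, and $m\geq0$. Then $\exp(a\Delta_0)$ is not a product of automorphisms of $k[x,y,z,t_1,\ldots,t_m]$ each of which fixes $F$ and at least one of $x$ and $z$.
\end{theorem}

For $\D=\{D_+,D_-\}$, every generator of $E$ fixes $F$ and one of $x$ and $z$. Therefore, Theorem~\ref{thm:main}(i) is false in rank one.

\section{Commutator relations}\label{sect:comm}

All the automorphisms considered below fix $R$ and the parameters. Hence, substituting for the parameters polynomials in parameters over $R$ is compatible with composition, and sends generators to generators. We use this fact freely. Similarly, in a given product of generators, a parameter may be replaced by a variable $t_j$ which does not occur in the product.

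We say that an automorphism {\it ignores} $t_j$ if it fixes $t_j$, and the images of the other variables do not involve $t_j$. The first formula below is due to Smith~\cite{Smith}.

\begin{lemma}\label{lem:formulas}
{\rm (i)} Let $D$ be a locally nilpotent derivation such that $X_D(1)$ ignores $t_j$. If $a,c\in\ker D$ do not involve $t_j$, then
$$
X_D(ca)=Y_j(-a)\,X_D(ct_j)\,Y_j(a)\,X_D(-ct_j).
$$

{\rm (ii)} If $\theta$ ignores $t_j$, and $b$ does not involve $t_j$, then
$$
\theta\,Y_j(b)\,\theta^{-1}=Y_j(b\circ\theta^{-1}),\qquad
Y_j(b)\,\theta\,Y_j(-b)=\theta\,Y_j(b\circ\theta-b).
$$
\end{lemma}

\begin{proof}
(i) The right-hand side follows the flow of $D$ first for the time $-ct_j$, and then for the time $c(t_j+a)$. The values of $a$ and $c$ never change. So the total time is $ca$, and $t_j$ is restored at the end.

(ii) In each formula, the two sides agree on the variables other than $t_j$. Both sides add $b\circ\theta^{-1}$ to $t_j$ in the first formula, and $b\circ\theta-b$ in the second.
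\end{proof}

By (i), the group $E_S$ is generated by
\begin{equation}\label{eq:gens}
X_D(\pm t_i)\quad(D\in\D,\ i\geq1)\qquad\text{and}\qquad Y_i(b).
\end{equation}
The same is true in the presence of parameters. Each $X_D(\pm t_i)$ is triangular after a linear change of variables. This proves that the elements of $E$ are tame.

Fix a parameter $\lambda$. For $N\geq1$, let $E_S(\lambda^N)$ be the group generated by those $X_D(a)$ with $D\in\D^*$ whose coefficient $a$ is divisible by $\lambda^N$. Other parameters are allowed in $a$, but are omitted from the notation. We do not take a normal closure here. The following proposition is the only place where (A) or (B) is needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:rank}
For all $D,D'\in\D$, we have
$$
X_{D'}(t_1)\,X_D(\lambda^8t_2)\,X_{D'}(-t_1)\in E(\lambda).
$$
\end{proposition}

\begin{proof}
We say that $(D',D)$ {\it has exponent} $c$ if the assertion holds with $\lambda^c$ in place of $\lambda^8$. Substituting a power of $\lambda$ for $\lambda$, we see that every positive multiple of an exponent is again an exponent.

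\smallskip

{\it Case} (A). Let $u_\alpha$ denote the root homomorphisms of $G$. For non-proportional roots $\alpha$ and $\beta$, Chevalley's formula~\cite{St} states that
\begin{equation}\label{eq:chev}
[u_\beta(a),u_\alpha(b)]=\prod_{i,j\geq1}u_{i\beta+j\alpha}(C_{i,j}a^ib^j).
\end{equation}
Here the product is over the roots of the indicated form, the $C_{i,j}$ are integers, and $C_{1,1}\neq0$ if $\alpha+\beta$ is a root. An identity in $G(k[t_1,t_2,\lambda])$ gives the same identity of automorphisms. Hence, if $\alpha\neq-\beta$ and $b\in\lambda k[t_2,\lambda]$, then the conjugate of $X_{D_\alpha}(b)$ by $X_{D_\beta}(t_1)$ belongs to $E(\lambda)$.

Assume that $\alpha=-\beta$. The root system is irreducible of rank at least two, so there is a root $\delta\neq\pm\alpha$ with $(\alpha,\delta)>0$. Then $\alpha-\delta$ is a root. Apply (\ref{eq:chev}) to $\delta$ and $\alpha-\delta$, with the coefficients $\lambda/C_{1,1}$ and $\lambda t_2$. The root $\alpha$ occurs exactly once, with coefficient $\lambda^2t_2$. Thus $u_\alpha(\lambda^2t_2)$ is a product of root elements for roots other than $\alpha$, with coefficients in $\lambda k[t_2,\lambda]$. The preceding paragraph applies to each factor. Therefore, every pair has exponent $2$.

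\smallskip

{\it Case} (B). Up to sign, the $D_{i,j}$ are the root derivations of the split group ${\rm SO}_{2r}$, whose root system is irreducible since $r\geq3$. So each pair of them has exponent $2$ by case (A).

For $i\neq\pm j$, let $U_{i,j}$ be the group of transformations which fix $f$, which have the form
$$
z\mapsto z+w_ia+w_jb,\qquad w_{-i}\mapsto w_{-i}+p,\qquad w_{-j}\mapsto w_{-j}+q,
$$
and which fix the remaining variables. Here $z=(z_1,\ldots,z_l)$, $a,b\in k[t_1,t_2,\lambda]^l$, and $p,q\in k[z,w_i,w_j,t_1,t_2,\lambda]$. If $a=b=0$, then $w_ip+w_jq=0$. In this case $(p,q)=(-w_jv,w_iv)$ for some $v$, and the transformation is $X_{D_{i,j}}(v)$. Hence, each element of $U_{i,j}$ can be written as
\begin{equation}\label{eq:U}
\prod_\nu X_{D_i^\nu}(a_\nu)\prod_\nu X_{D_j^\nu}(b_\nu)\cdot X_{D_{i,j}}(v).
\end{equation}
If the element is congruent to the identity modulo $\lambda^N$, then all the coefficients in (\ref{eq:U}) are divisible by $\lambda^N$. Consequently, $(D_j^\mu,D_i^\nu)$ has exponent $1$ whenever $j\neq-i$, since the conjugate in question lies in one of these groups and is trivial modulo $\lambda$.

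Next, we consider the pairs formed by $D_i^\nu$ and $D_{j,m}$. These derivations commute unless $-i\in\{j,m\}$. Since $D_{j,m}=-D_{m,j}$, we may assume that $m=-i$. For $a,b\in k[t_1,t_2,\lambda]$, put
$$
Z=X_{D_i^\nu}(a),\qquad W=X_{D_{j,-i}}(b),\qquad K_{i,j}^\nu(a,b)=Z^{-1}W^{-1}ZW.
$$
The map $W$ adds $bw_j$ to $w_i$, and $-bw_{-i}$ to $w_{-j}$. The map $Z$ adds $aw_i$ to $z_\nu$, and a polynomial $p(z,w_i,a)$ to $w_{-i}$. Therefore, $W^{-1}ZW$ adds
$$
a(w_i+bw_j),\qquad p(z,w_i+bw_j,a),\qquad b\,p(z,w_i+bw_j,a)
$$
to $z_\nu$, $w_{-i}$ and $w_{-j}$, respectively. It follows that $K_{i,j}^\nu(a,b)$ belongs to $U_{i,j}$, and that its only effect on $z$ is to add $abw_j$ to $z_\nu$. It is congruent to the identity modulo $a$, and also modulo $b$. Taking $(a,b)=(\lambda t_2,-t_1)$ and $(a,b)=(-t_1,-\lambda t_2)$, we conclude from (\ref{eq:U}) that $(D_{j,-i},D_i^\nu)$ and $(D_i^\nu,D_{j,-i})$ have exponent $1$.

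Only the pairs $(D',D_i^\nu)$ with $D'=D_{-i}^\mu$ remain. Choose $j\neq\pm i$. By (\ref{eq:U}), we have
$$
K_{j,i}^\nu(\lambda^4t_2,\lambda^4)=X_{D_i^\nu}(\lambda^8t_2)\,X_{D_{j,i}}(\lambda^4v)
$$
for some $v$. Hence $X_{D_i^\nu}(\lambda^8t_2)$ is a product of elements $X_D(\lambda^4a)$, where $D$ is one of $D_j^\nu$, $D_{i,-j}$ and $D_{j,i}$. For these $D$, we already know that $(D',D)$ has exponent $2$. By Lemma~\ref{lem:formulas}(i), $X_D(\lambda^4a)$ is a product of $X_D(\pm\lambda^2t_3)$ and $Y_3(\pm\lambda^2a)$. The conjugates of the former by $X_{D'}(t_1)$ lie in $E(\lambda)$, as we see by renaming $t_2$ and $t_3$. The conjugates of the latter lie in $E(\lambda)$ by Lemma~\ref{lem:formulas}(ii). Thus $(D',D_i^\nu)$ has exponent $8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Proposition~\ref{prop:rank} concerns shears whose coefficients do not depend on $x_1,\ldots,x_n$. The following lemma removes this restriction. We measure smallness by the parameter $\lambda$ rather than by an element of $S$, because conjugation raises the order of a pole by an amount which depends on the degree of the coefficient.

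\begin{lemma}\label{lem:key}
If $\theta$ is one of the generators {\rm (\ref{eq:gens})}, then
$$
\theta\,E_S(\lambda^{16N})\,\theta^{-1}\subset E_S(\lambda^N)
$$
for every $N\geq1$.
\end{lemma}

\begin{proof}
Take a generator $X_D(\lambda^{16N}a)$ of $E_S(\lambda^{16N})$. Choose $j$ so large that $t_j$ occurs in none of $\theta$, $D$ and $a$. By Lemma~\ref{lem:formulas}(i), this generator is a product of $Y_j(\pm\lambda^{8N}a)$ and $\eta^{\pm1}$, where
$$
\eta=X_D(\lambda^{8N}t_j).
$$
Since $\theta$ ignores $t_j$, the conjugates of $Y_j(\pm\lambda^{8N}a)$ by $\theta$ lie in $E_S(\lambda^N)$ by Lemma~\ref{lem:formulas}(ii). So it suffices to treat $\theta\eta\theta^{-1}$.

First, assume that $\theta=Y_i(b)$. If $D=\partial/\partial t_i$, then $\theta$ commutes with $\eta$. Otherwise $\eta$ ignores $t_i$, and Lemma~\ref{lem:formulas}(ii) gives
$$
\theta\eta\theta^{-1}=\eta\,Y_i(b\circ\eta-b).
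$$
Since $\eta$ fixes the denominator of $b$ and is congruent to the identity modulo $\lambda^{8N}$, the coefficient $b\circ\eta-b$ is divisible by $\lambda^{8N}$.

Next, assume that $\theta=X_{D'}(\pm t_i)$ with $D'\in\D$. If $D=\partial/\partial t_m$ with $m\neq i$, then $\theta$ commutes with $\eta$. If $D=\partial/\partial t_i$, then
$$
\theta\eta\theta^{-1}=\eta\,X_{D'}(\pm\lambda^{8N}t_j).
$$
Finally, let $D$ be in $\D$. The group $E(\lambda)$ is preserved by permutations and sign changes of $t_1,t_2,\ldots$. Hence Proposition~\ref{prop:rank}, with $\lambda^N$ substituted for $\lambda$, shows that $\theta\eta\theta^{-1}$ belongs to $E(\lambda^N)$.
\end{proof}

Now we prove Theorem~\ref{thm:main}(i). The argument allows further parameters, which will be needed for (ii). Write
$$
\phi(\lambda s)=\prod_{j=1}^qX_{D_j}(a_j+\lambda b_j),
$$
where $D_j\in\D^*$, and $a_j$ does not involve $\lambda$. Then $a_j$ and $b_j$ both lie in $\ker D_j$. Put $\theta_j=X_{D_1}(a_1)\cdots X_{D_j}(a_j)$. Since $\theta_q=\phi(0)=\id$, we get
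\begin{equation}\label{eq:conj}
\phi(\lambda s)=\prod_{j=1}^q\theta_j\,X_{D_j}(\lambda b_j)\,\theta_j^{-1}.
\end{equation}
Choose $L$ such that each $\theta_j$ is a product of at most $L$ of the generators (\ref{eq:gens}), none of them involving $\lambda$. Put $M=16^L$, and substitute $\lambda^M$ for $\lambda$ in (\ref{eq:conj}). By repeated use of Lemma~\ref{lem:key}, it follows that $\phi(\lambda^Ms)$ belongs to $E_S(\lambda)$. Thus it is a finite product
$$
\phi(\lambda^Ms)=\prod_jX_{D'_j}(\lambda c_j),\qquad D'_j\in\D^*,\quad c_j\in S^{-1}P[s,\lambda].
$$
Let $h_0\in S$ be a common denominator of the $c_j$, and substitute $h_0$ for $\lambda$. Then every coefficient becomes an element of $P[s]$. Therefore $\phi(h_0^Ms)$ belongs to $E[s]$, which proves (i).

To prove (ii), we use Quillen's patching argument. Let $I$ be the set of $r\in R$ such that
$$
\phi(u+rs)\,\phi(u)^{-1}\in E[u,s].
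$$
Substituting $r's$ for $s$, we see that $I$ is stable under multiplication by $r'\in R$. If $r$ and $r'$ are in $I$, then $\phi(u+r's+rs)\phi(u+r's)^{-1}$ belongs to $E[u,s]$, as we see by substituting $u+r's$ for $u$. Multiplying by $\phi(u+r's)\phi(u)^{-1}$, we get $r+r'\in I$. Thus $I$ is an ideal.

Let $\mathfrak m$ be a maximal ideal of $R$. The automorphism $\phi(u+s)\phi(u)^{-1}$ belongs to $E_{\mathfrak m}[u,s]$, and is the identity for $s=0$. By (i), with the further parameter $u$, the ideal $I$ is not contained in $\mathfrak m$. Hence $1\in I$. Setting $u=0$, we obtain $\phi(s)\in E[s]$. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) By Theorem~\ref{thm:main}(i), $X_\Delta(hs)$ belongs to $E[s]$ for some $h\in S$. Write it as a product of generators, and replace $s$ by a variable $t_j$ which does not occur there. Then we get $X_\Delta(ht_j)\in E$. By Lemma~\ref{lem:formulas}(i), $X_\Delta(ha)$ belongs to $E$ for every $a\in\ker\Delta$, and so is stably tame.

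(ii) For a generator $X_D(a)$ of $E$, the automorphism $\theta X_D(sa)\theta^{-1}$ satisfies the assumptions of Theorem~\ref{thm:main}(ii). Setting $s=1$, we get $\theta X_D(a)\theta^{-1}\in E$. The same argument applies to $\theta^{-1}$.
\end{proof}

\section{Analysis of the case of rank one}\label{sect:rank1}

In this section, we prove Theorem~\ref{thm:rank1}. Put $A=k[x,y,z,t_1,\ldots,t_m]$. For a nonzero matrix $M$ over $A$, let $\deg M$ be the largest total degree of its entries, and $M\tp$ the homogeneous part of $M$ of that degree. We use the same notation for polynomials. Let $H$ be the group generated by the constant $2\times2$ matrices of determinant $\pm1$ and the matrices $e(p)$ for $p\in A$. The following lemma is a variant of Cohn's argument~\cite{Cohn}.

\begin{lemma}\label{lem:top}
If $M\in H$ and $\deg(M\cdot Q)>1$, then $(M\cdot Q)\tp$ is the product of a polynomial and a constant matrix.
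\end{lemma}

\begin{proof}
Write $M=g_0e(p_1)g_1\cdots e(p_r)g_r$ with constant matrices $g_i$, and with $r$ minimal. Since $\deg(M\cdot Q)>1$, we have $r\geq1$. By minimality, no $p_i$ is constant, and none of $g_1,\ldots,g_{r-1}$ is upper triangular.

Let $J=e(1)-1$. Then $e(p_i)\tp=p_i\tp J$, and $Jg_iJ$ is a nonzero scalar multiple of $J$ for $0<i<r$. Hence the product of the top parts of the factors is nonzero, and so it equals $M\tp$. Thus $M\tp=p\,uv^T$ for a nonzero polynomial $p$ and nonzero column vectors $u,v\in k^2$. The linear form $v^TQv$ is not zero. Therefore
$$
(M\cdot Q)\tp=p^2(v^TQv)\,uu^T. \qedhere
$$
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $\phi$ be a product of automorphisms of $A$ each of which fixes $F$ and at least one of $x$ and $z$. Then $Q\circ\phi=M\cdot Q$ for some $M\in H$.
\end{lemma}

\begin{proof}
Assume that $\phi$ fixes $F$ and $x$. Then $(y\circ\phi)^2\equiv y^2$ modulo $x$. Since $A/xA$ is a domain, $y\circ\phi=\epsilon y+px$ for some $\epsilon=\pm1$ and $p\in A$. The remaining entry $z\circ\phi$ is determined by $F\circ\phi=F$. Hence we may take
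$$
M=\begin{pmatrix}\epsilon&p\\0&1\end{pmatrix}.
$$
The case where $\phi$ fixes $F$ and $z$ is symmetric. Finally, if $Q\circ\phi=M\cdot Q$ and $Q\circ\theta=M'\cdot Q$ with $M,M'\in H$, then
$$
Q\circ(\phi\theta)=\bigl((M\circ\theta)M'\bigr)\cdot Q,
$$
and $M\circ\theta$ belongs to $H$.
\end{proof}

Let us compute the action (\ref{eq:gamma}). Put $u=(-x^2,F)^T$ and $v=(F,x^2)^T$. Then
$$
C(s):=e(-x^2/F)\,e'(F^2s)\,e(x^2/F)=1+s\,uv^T,
$$
and $g:=v^TQv=F^2z+2Fx^2y+x^5$. The $(2,2)$-entry of $C(s)\cdot Q$ is
$$
x'=x+2sF(x^3+Fy)+s^2F^2g.
$$
The action of $e(p)$ does not change the $(2,2)$-entry. Hence the last shear applied in (\ref{eq:gamma}) acts by the matrix $e(-x'^2/F)$, and
\begin{equation}\label{eq:action}
Q\circ\gamma(s)=\Bigl(e\bigl((x^2-x'^2)/F\bigr)\,C(s)\Bigr)\cdot Q.
\end{equation}
Since $x'\equiv x$ modulo $F$, this has no denominator, as claimed in Section~\ref{sect:main}. Moreover, $\gamma(s)$ fixes $g$, because $z\circ X_{D_+}(x^2/F)=g/F^2$ and $D_-$ kills $z$.

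\begin{proof}[Proof of Theorem~\ref{thm:rank1}]
Suppose that $\exp(a\Delta_0)=\gamma(a)$ is such a product. By Lemma~\ref{lem:orbit} and (\ref{eq:action}), we have $C(a)\cdot Q=M\cdot Q$ for some $M\in H$. On the other hand,
$$
C(a)\cdot Q=Q+a\,(uv^TQ+Qvu^T)+a^2g\,uu^T.
$$
The first two terms have degree at most $\deg a+5$, while the last has degree $2\deg a+9$. Hence
$$
(C(a)\cdot Q)\tp=(a\tp)^2g\begin{pmatrix}x^4&-x^2F\\-x^2F&F^2\end{pmatrix}.
$$
Since $x^4$ and $F^2$ are linearly independent over $k$, this contradicts Lemma~\ref{lem:top}.
\end{proof}

\section{Remarks}\label{sect:remarks}

Theorem~\ref{thm:rank1} does not show that Freudenburg's action fails to be stably tame, since the factors in a tame decomposition need not fix $F$. For example, consider the automorphism $Q\mapsto C\cdot Q$ of $k[x,y,z,t_1,t_2]$, where $C=1+(-t_2,t_1)^T(t_1,t_2)$ is Cohn's matrix. It also violates the conclusion of Lemma~\ref{lem:top}. However, it is given by an element of $\SL_3(k[t_1,t_2])$, and so is tame. Indeed, Suslin~\cite{Suslin} proved that $\SL_r$ of a polynomial ring over a field is generated by elementary matrices for $r\geq3$.

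On the other hand, Corollary~\ref{cor:main} comes close to Freudenburg's action. Let $\SL_3$ act on the symmetric matrices
$$
B=\begin{pmatrix}B_0&w\\w^T&c\end{pmatrix}
$$
of size three, where $B_0$ has size two. Put $d=\det B$ and $Q=cB_0-ww^T$, so that $\det Q=cd$. The upper left subgroup $\SL_2$ fixes $c$, acts linearly on $w$, and acts on $Q$ as before. Let $x$ be the $(2,2)$-entry of $Q$, and define
$$
\tilde\gamma(s)=X_{D_+}(-x^2/d)\,X_{D_-}(d^2s)\,X_{D_+}(x^2/d).
$$
By Theorem~\ref{thm:main}(i), $\tilde\gamma(d^L)$ is a stably tame automorphism in six variables for some $L\geq0$. It fixes the variable $c$.

On the hyperplane $c=1$, the entries of $Q$ and $w$ form a tame coordinate system. There, $\tilde\gamma(d^L)$ acts on $Q$ as $\exp(F^L\Delta_0)$, and on $w$ by the polynomial matrix in (\ref{eq:action}) with $s=F^L$. By Suslin's theorem, this restriction is stably tame if and only if $\exp(F^L\Delta_0)$ is. Our decomposition of $\tilde\gamma(d^L)$ moves $c$, and so cannot be restricted to the hyperplane. We do not know whether $\exp(F^L\Delta_0)$ is stably tame.

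\end{document}
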